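\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\ideal{\triangleleft}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\pic{\mathfrak{pic}}
\def\gl{\mathfrak{gl}_1}
\def\E{\mathrm{E}}
\def\H{\mathrm{H}}
\def\kill{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}

\title{Invertible modules for commutative $\mathbb{S}$-algebras
with singular coefficients}
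\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative $\SS$-algebra whose coefficient ring $R_*$ is
Noetherian and concentrated in even degrees. Invertible $R$-modules are known
to have invertible coefficients when $R_*$ is regular. We prove this whenever
$R_*$ is locally a complete intersection and is either reduced or torsion-free,
and with no condition on the singularities when $R_*$ contains $\Q$. The first
result comes from a purity theorem: over a complete intersection it is enough to
test an invertible module at the minimal primes. We also give counterexamples
in which $R_*$ is a non-reduced hypersurface, or a normal Gorenstein domain.
\end{abstract}
\maketitle

\section*{Introduction}

A commutative $\SS$-algebra $R$ has two Picard groups. One is the group
$\Pic(R)$ of invertible $R$-modules, and the other is the group $\Pic(R_*)$ of
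invertible graded modules over the coefficient ring. The second embeds in the
first by a homomorphism $\Phi$. When $\Phi$ is onto, the Picard group of $R$ is
determined by commutative algebra, and this is the usual starting point for
calculations by descent.

Building on Hopkins, Mahowald and Sadofsky~\cite{HMS}, Baker and
Richter~\cite{BR} proved that $\Phi$ is onto if $R_*=R_0[u,u^{-1}]$ with $|u|=2$
and $R_0$ a complete regular local ring. They also treated many connective $R$,
and some of small global dimension. Mathew and Stojanoska~\cite[\S2.4]{MS} settled
the connective case and allowed $R_0$ to be any regular Noetherian ring in the
periodic case. Hill and Meier~\cite[theorem~6.5]{HM} then proved the result for
all $E_2$-ring spectra with even regular coefficients.

Less is known for singular coefficients. Levy, Li and Zhang~\cite{LLZ} computed
the Picard groups of certain quotients of a regular even ring spectrum by
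powers of its parameters. For rational $R$ with Noetherian coefficients,
Mathew~\cite{Mathew:Residue} showed that the cokernel of $\Phi$ is torsion-free.

We show that $\Phi$ is an isomorphism for every commutative $\SS$-algebra $R$
whose coefficients are even and Noetherian and belong to one of the following
classes:
\begin{itemize}
\item reduced rings which are locally complete intersections,
\item $\Z$-torsion-free rings which are locally complete intersections,
\item arbitrary $\Q$-algebras.
\end{itemize}
The precise statements are Theorems~\ref{thm:rational}, \ref{thm:purity}
and~\ref{thm:Pic}. The first class contains all regular rings. The hypotheses
concern only $R_*$, and we do not assume that $R$ has residue fields. The full
commutativity of $R$ is used, so we do not recover the $E_2$ case of~\cite{HM}.

For a complete intersection we map a commutative $\SS$-algebra $Q$ with
polynomial coefficients onto $R$. It is built from Wilson spaces, an idea we take
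from Hahn, Raksit and Wilson~\cite{HRW}. We then descend an invertible module
along $Q\lra R$, using the spectral sequence of~\cite{MS}. The obstruction groups
do not vanish, but they are flat over $R_*$, so the obstructions can be tested at
minimal primes. The algebra $Q$ does have a residue field, and the proof ends with
an induction in the style of~\cite{HMS,BR}. In the rational case we combine
Mathew's construction of residue fields with the logarithm.

Section~\ref{sec:Examples} lists applications, among them group rings over
Lubin--Tate spectra. It ends with counterexamples which show that in the first
class above neither hypothesis can be omitted.

\section{The Picard group of an even commutative $\SS$-algebra}

We work in the $\infty$-categories $\Mod(R)$ of modules over commutative
$\SS$-algebras~\cite{EKMM}, and all constructions are derived. A module or
algebra is \emph{even} if its odd homotopy groups vanish. Prime ideals and
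ring-theoretic properties of an even coefficient ring refer to the underlying
ungraded ring. For a finite sequence $x$ in $R_0$ we write $X/x$ for the
iterated cofibre.

Recall from~\cite[\S1]{BR} that realizing projective modules gives a monomorphism
\[
\Phi\colon\Pic(R_*)\lra\Pic(R).
\]
By the K\"unneth spectral sequence, an invertible $R$-module $U$ lies in the
image exactly when $U_*$ is projective. Since $U$ is a retract of a finite cell
module, $U_*$ is finitely generated if $R_*$ is Noetherian. So the question is
whether $U_*$ is free at every maximal ideal.

Let $MUP$ be periodic complex cobordism, with its Thom spectrum multiplication.
We will reduce to the following situation.

\begin{assump}\label{assump:local}
$R$ is a commutative $MUP$-algebra with $R_*=R_0[u,u^{-1}]$, where $|u|=2$ and
$R_0$ is a complete Noetherian local ring with maximal ideal $\m$ and residue
field $k$.
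\end{assump}

\begin{lem}\label{lem:reduction}
Let $R$ be even with $R_*$ Noetherian, and let $\q\ideal R_*$ be a prime. There
are a commutative $R$-algebra $R'$ satisfying
{\rm Assumption~\ref{assump:local}} and a flat local homomorphism
$(R_*)_\q\lra R'_0$, such that $\q R'_0$ is the maximal ideal and
\[
\pi_0(R'\wedge_RX)\oplus\pi_1(R'\wedge_RX)\cong R'_0\otimes_{R_*}X_*
\]
for all $R$-modules $X$. If $U$ is invertible, then $(U_*)_\q$ is free if and
only if $R'\wedge_RU$ is a suspension of $R'$.
\end{lem}
\begin{proof}
As $R$ is complex orientable, $\pi_0(MUP\wedge R)\cong R_*[b_1,b_2,\ldots]$, where
$a\in R_{2i}$ corresponds to $au^{-i}$. The localization of this ring at the prime
generated by $\q$ is Noetherian by~\cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. Let
$R'$ be the completion of the corresponding localization of $MUP\wedge R$. The
formula follows from flatness.

Freeness of the finitely generated module $(U_*)_\q$ can be tested over $R'_0$.
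An $R'$-module with free homotopy is a wedge of suspensions of $R'$, and it has
only one summand if it is invertible.
\end{proof}

\section{Recollections on descent}

The \emph{Amitsur complex} of a map $A\lra B$ of commutative $\SS$-algebras is the
cosimplicial algebra $B^\bullet=B^{\wedge_A(\bullet+1)}$. The map is
\emph{descendable} if $A$ lies in the thick ideal of $\Mod(A)$ generated by $B$.
We use the following facts from~\cite[\S3]{Mathew:Galois}. Descendable maps are
closed under composition and base change. If a composite $A\lra B\lra B'$ is
descendable, so is $A\lra B$. For any map $A\lra B$ and any $X$ in the thick
ideal generated by $B$, we have $X\simeq\Tot(X\wedge_AB^\bullet)$.

The Picard spectrum $\pic(B)$ is connective, with $\pi_0=\Pic(B)$ and
$\tau_{\geq1}\pic(B)=\Sigma\gl(B)$. Thus $\pi_1\pic(B)=B_0^\times$ and
$\pi_t\pic(B)=B_{t-1}$ for $t\geq2$. By~\cite[\S2.2]{MS}, the group
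$\pi_0\Tot\pic(B^\bullet)$ classifies the invertible objects of
$\Tot\Mod(B^\bullet)$. The Tot-tower gives a spectral sequence with
\begin{equation}\label{eqn:PicSS}
\E_2^{s,t}=\H^s(\pi_t\pic(B^\bullet)),\qquad
d_r\colon\E_r^{s,t}\lra\E_r^{s+r,t+r-1}.
\end{equation}

\section{The rational case}

The rational logarithm is well known, see~\cite[\S2]{Rezk}. We include a proof
because we need it to be coherently natural.

\begin{lem}\label{lem:log}
There is an equivalence $\tau_{\geq1}\gl(A)\simeq\tau_{\geq1}A$ of functors from
rational commutative $\SS$-algebras to spectra.
\end{lem}
\begin{proof}
Both sides depend only on $\tau_{\geq0}A$, which we model by a simplicial
commutative $\Q$-algebra. Let $I$ be a functorial cofibrant replacement of the
component of $0$, regarded as a non-unital simplicial algebra. The two sides are
modelled by the simplicial commutative monoids $(1+I,\cdot)$ and $(I,+)$.
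Since $I$ is connected and levelwise free, $I^n$ is
$(n-1)$-connected~\cite[theorem~6.12]{Quillen}. So
$I\lra\widehat I=\varprojlim I/I^n$ is a weak equivalence. Finally,
$\log\colon1+\widehat I\lra\widehat I$ is a natural isomorphism of simplicial
abelian groups.
\end{proof}

The next lemma is extracted from Mathew's construction of residue
fields~\cite[\S4]{Mathew:Residue}. For $x$ in the homotopy of a rational algebra
$A$, let $A\kill x$ be the result of attaching a commutative algebra cell along
$x$. If $|x|=0$, its underlying module is $A/x$.

\begin{lem}\label{lem:residue}
Suppose that {\rm Assumption~\ref{assump:local}} holds and $k$ has
characteristic~$0$. There is a filtered system of commutative $R$-algebras $A_j$
whose colimit $\kappa$ has $\kappa_*=R_*/\m$, such that the Amitsur complex
$A_j^\bullet$ of $R\lra A_j$ satisfies $R\simeq\Tot A_j^\bullet$ for every $j$.
\end{lem}
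\begin{proof}
Let $x$ be a finite sequence generating $\m$ and put $A=R\kill x$.
By~\cite[theorem~2.21]{Mathew:Residue}, $A_0$ is Artinian local with residue
field $k$, and $A_1$ is finitely generated over $A_0$. These properties persist
when we kill generators of the maximal ideal. Doing so countably often gives an
$A$-algebra with $\pi_0=k$.

Suppose that $A'$ is an $A$-algebra with $A'_0=k$, and let $0\neq y\in A'_{-1}$.
The map $A'\lra A'\kill y$ is a base change of $\Q\oplus\Q[-1]\lra\Q$, so it is
descendable and $A'\kill y\neq0$. There is a spectral sequence from $A'_*[w]$ to
$\pi_*(A'\kill y)$, where $|w|=0$ and $d(w^n)=nyw^{n-1}$. It shows that
$\pi_0(A'\kill y)=k$. By killing non-zero odd classes transfinitely we therefore
obtain $\kappa$.

Thus $A\lra\kappa$ is a transfinite composite of cell attachments along nilpotent
classes of degree $0$ and classes of degree $-1$. Attachments of the first kind
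are descendable too, since $A'$ is a retract of $A'/z^n$ when $z^n=0$. Consider
the property of an $A$-algebra that every finitely presented commutative
$A$-algebra mapping to it is descendable over $A$. This holds for $A$ and passes
to filtered colimits. It also passes through our cell attachments, because the
attaching class and its nilpotence are defined over a finitely presented algebra.
Hence $\kappa$ is a filtered colimit of descendable $A$-algebras $A_j$.

Now $R/x$ lies in the thick ideal of $\Mod(R)$ generated by $A_j$, so
$R\lra\Tot A_j^\bullet$ is an equivalence modulo $x$. Both sides are
$x$-complete.
\end{proof}

\begin{thm}\label{thm:rational}
If {\rm Assumption~\ref{assump:local}} holds and $k$ has characteristic~$0$,
then every invertible $R$-module is a suspension of $R$.
\end{thm}
\begin{proof}
Let $U$ be invertible. By the K\"unneth isomorphism $\kappa^R_*U$ has dimension
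one, and after suspending we may choose a generator $e$ in degree $0$. By induction
on cells, the $\kappa$-homology of a finite cell module is an iterated extension of
trivial $\kappa^R_*\kappa$-comodules. The same then holds for retracts, so $e$ is
primitive.

As $U$ is compact, for some $j$ the class $e$ comes from a free generator $e_j$ of
$A_j\wedge_RU$ with $d^0e_j=d^1e_j$. The class
$[U]\in\pi_0\Tot\pic(A_j^\bullet)$ therefore has trivial components in
$\E_2^{0,0}$ and $\E_2^{1,1}$ of~\eqref{eqn:PicSS}. So it lifts to an element
\[
\omega\in\pi_0\Tot\tau_{\geq2}\pic(A_j^\bullet)
\cong\pi_{-1}\Tot\tau_{\geq1}A_j^\bullet,
\]
where the isomorphism comes from Lemma~\ref{lem:log}. Since
$\Tot A_j^\bullet\simeq R$, there is an exact sequence
\[
R_0\lra\H^0(\pi_0A_j^\bullet)\xrightarrow{\ \partial\ }
\pi_{-1}\Tot\tau_{\geq1}A_j^\bullet\lra R_{-1}=0.
\]
Write $\omega=\partial a$ with $a\in\pi_0A_j$. The map $R_0\lra\kappa_0$ is onto,
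so after increasing $j$ the element $a$ comes from $R_0$. By naturality $\omega$
has then become zero, and $U\wedge_RA_j^\bullet\simeq A_j^\bullet$ as cosimplicial
modules. Since $U$ is dualizable, totalization gives $U\simeq R$.
\end{proof}

With Lemma~\ref{lem:reduction} this gives the following.

\begin{cor}\label{cor:rational}
Let $R$ be even with $R_*$ Noetherian, and let $U$ be an invertible $R$-module.
Then $(U_*)_\q$ is free for every prime $\q$ whose residue field has
characteristic~$0$.
\end{cor}

\section{Polynomial covers}\label{sec:covers}

\begin{assump}\label{assump:ci}
$R$ satisfies Assumption~\ref{assump:local}, the field $k$ has characteristic
$p>0$, and $R_0$ is a complete intersection.
\end{assump}

This assumption is in force until the end of the proof of
Theorem~\ref{thm:local}. Write $R_0=P/(f_1,\ldots,f_c)$, where
$P=W[[\xi_1,\ldots,\xi_m]]$, $W$ is a Cohen ring for $k$, and $f$ is a regular
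sequence~\cite[\S\S21, 29]{Matsumura}. Since $R_0$ has no embedded primes,
\begin{equation}\label{eqn:generic}
L\lra\prod_{\p\ \mathrm{minimal}}L_\p\quad
\text{is injective for every flat $R_0$-module $L$.}
\end{equation}

\begin{prop}\label{prop:Q}
There is a map $Q\lra R$ of commutative $MUP$-algebras with the following
properties.
\begin{enumerate}
\item[(a)] $Q_*=Q_0[u,u^{-1}]$, where $Q_0$ is the localization at a prime of a
polynomial ring over $\Z$.
\item[(b)] The map $Q_0\lra R_0$ lifts to a surjection $Q_0\lra P$.
\item[(c)] The maximal ideal of $Q_0$ is generated by a well-ordered regular
sequence $(x,t)$. Here $x=(x_0,\ldots,x_m)$ maps to $(p,\xi_1,\ldots,\xi_m)$, and
every $t_j$ maps to zero in $P$.
\end{enumerate}
\end{prop}
\begin{proof}
By Wilson's theorem~\cite{Wilson,RW}, $H_*(\Omega^\infty MU;\Z)$ is a polynomial
algebra on even generators over $\Z[y,y^{-1}]$, where $y$ is the component of
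$1$. The spectrum $\gl(R)$ is even and $MU$ has even cells, so every unit of $R_0$
extends to a map $MU\lra\gl(R)$. Choose such a map for the image of each
$v\in P^\times$. By adjunction we obtain
\[
MUP\wedge\Sigma^\infty_+\Omega^\infty\Bigl(\bigvee_{v\in P^\times}MU\Bigr)\lra R.
\]
The source is even, and its $\pi_0$ is a polynomial ring over
$\Z[y_v^{\pm1}:v\in P^\times]$. Lift the map on $\pi_0$ to $P$ by sending $y_v$ to
$v$ and lifting the images of the other generators arbitrarily. The lift is onto,
since $P$ is generated by its units. Let $Q$ be the localization at the preimage
of $\m$. This proves (a) and~(b).

Put $x_0=p$ and $x_i=y_{1+\xi_i}-1$. Then $Q_0/(x)$ is a local ring of a
polynomial ring over $\F_p$. Well-order its variables. Whenever the image of a
variable in $k$ is algebraic over the field generated by the earlier ones, choose
a lift of its minimal polynomial, with coefficients involving only earlier
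variables. By transfinite induction these lifts form a regular sequence
generating the maximal ideal of $Q_0/(x)$. As $Q_0\lra P$ is onto and $x$
generates the maximal ideal of $P$, they have representatives $t_j$ in the kernel.
\end{proof}

Let $I$ be the kernel of $Q_0\lra R_0$ and put $N=I/I^2$. Exterior, symmetric and
divided powers are taken over $R_0$.

\begin{lem}\label{lem:N}
The module $N$ is the directed union of its finitely generated free direct
summands, and so it is flat. Moreover $\Tor_*^{Q_0}(R_0,R_0)\cong\Lambda^*N$.
\end{lem}
\begin{proof}
The map $\Z_{(p)}\lra P$ is regular. By Popescu's theorem~\cite{Popescu} its
cotangent complex is the flat module $\Omega_{P/\Z}$. Hence $L_{P/Q_0}\simeq N'[1]$,
where
\[
0\lra N'\lra P\otimes_{Q_0}\Omega_{Q_0/\Z}\lra\Omega_{P/\Z}\lra0
\]
exhibits $N'$ as a pure submodule of a free module. Transitivity gives
$L_{R_0/Q_0}\simeq N[1]$ with $N\cong(R_0\otimes_PN')\oplus R_0^c$. So $N$ is pure
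in a free $R_0$-module. By Quillen's theorem~\cite[theorem~6.13]{Quillen}, a
surjection with cotangent complex $N[1]$, with $N$ flat, has Tor-algebra
$\Lambda^*N$.

Given $z\in N$, let $a_1,\ldots,a_r$ minimally generate the ideal of its
coordinates in the free module. By purity $z=\sum a_iz_i$ with $z_i\in N$. The
choice of the $a_i$ forces the $z_i$ to be linearly independent modulo $\m$ in the
free module, so they span a free direct summand. Passing to the quotient and
repeating, we see that every finite subset of $N$ lies in such a summand.
\end{proof}

Let $R^\bullet$ be the Amitsur complex of $Q\lra R$. Since $Q_*\lra R_*$ is onto,
all the unit maps $R_*\lra\pi_*R^n$ agree. Let $N^\bullet$ be the cosimplicial
module whose normalization is $N$, placed in degree~$1$. From now on we use $u$
to identify homotopy groups in degrees of equal parity.

\begin{lem}\label{lem:Amitsur}
As cosimplicial algebras, $\pi_*R^\bullet\cong\Lambda^*N^\bullet$, with
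$N^\bullet$ in odd degree. Furthermore,
\begin{enumerate}
\item[(a)] $\H^s(\pi_tR^\bullet)$ is $\Sym^sN$ if $s\equiv t\bmod2$, and is zero
otherwise;
\item[(b)] $\H^1((\pi_0R^\bullet)^\times)=0$, and
$\H^2((\pi_0R^\bullet)^\times)$ embeds in $\Sym^2N$.
\end{enumerate}
The same holds, compatibly, after localizing $R$ at a prime of $R_0$.
\end{lem}
\begin{proof}
The K\"unneth spectral sequence for $R^n$ is multiplicative and natural in $n$,
with $\E^2$-term $\Lambda^*N^n$. It is generated in filtrations $0$ and $1$, so it
collapses. The odd part of filtration $1$ is a canonical copy of $N^n$ in
$\pi_*R^n$. For $z$ in this copy, $z^2$ is even and has filtration at most $1$, so
it lies in $R_*$. The augmentation $R^n\lra R$ kills $z$, whence $z^2=0$. This
proves the first assertion.

The complex $\Lambda^*N^\bullet$ is the cobar complex of an exterior coalgebra.
Thus $\Lambda^jN^\bullet$ has cohomology $\Sym^jN$, concentrated in degree $j$,
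which gives~(a).

For (b) we may pass to a directed union and suppose that $N$ is finitely
generated and free. The group of units is the product of the constant
cosimplicial group $R_0^\times$ and
$1+\bigoplus_{j\geq1}\Lambda^{2j}N^\bullet$. The second factor has a levelwise
finite filtration with quotients $\Lambda^{2j}N^\bullet$ for $j\geq1$. None of
these has cohomology in degree $1$, and only the first has cohomology in
degree~$2$.
\end{proof}

\section{Complete intersections}

We begin with the first obstruction to descent. Put $B=R^1=R\wedge_QR$, so that
$B_*=\Lambda^*N$. Since $N$ may have infinite rank, the augmentation ideal of
$B_*$ need not be nilpotent, and we pass through a completion.

\begin{lem}\label{lem:first}
Let $D$ be an invertible $B$-module with $D\wedge_BR\simeq R$. If
$D_\p\simeq B_\p$ for every minimal prime $\p\ideal R_0$, then $D\simeq B$.
\end{lem}
\begin{proof}
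Let $C^\bullet$ be the Amitsur complex of $B\lra R$ and put
$\widehat B=\Tot C^\bullet$. The K\"unneth spectral sequence for $C^s$ has
$\E^2$-term $(\Gamma^*N)^{\otimes s}$, which lies in even total degree. So
$\pi_*C^s$ is flat over $R_*$, and $\pi_*C^\bullet$ has an increasing filtration
whose associated graded is the cobar complex of $\Gamma^*N$. The cohomology of
that complex in degree $s$ is $\Lambda^sN$, in filtration $s$. This leaves no room
for differentials, and therefore $\H^s(\pi_*C^\bullet)\cong\Lambda^sN$.

Each $z\in N\subseteq B_*$ is detected in $\H^1$ by the corresponding class in
$\Tor_1^{B_*}(R_*,R_*)=N$. By multiplicativity the spectral sequence for
$\widehat B$ collapses, and $\widehat B_*\cong\prod_s\Lambda^sN$.

We claim that $\widehat B_*$ is flat over $B_*$. If $N=N_1\oplus N_2$ with $N_1$
finitely generated and free, then
\[
\widehat B_*\cong\Lambda^*N_1\otimes_{R_0}\prod_s\Lambda^sN_2.
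\]
Products of flat modules over a Noetherian ring are flat, so $\widehat B_*$ is
flat over $\Lambda^*N_1$. By Lemma~\ref{lem:N}, $B_*$ is the directed union of
these subrings, which proves the claim.

Now let $e$ generate $\pi_0(D\wedge_BR)$. The modules $\pi_*(D\wedge_BC^s)$ are
flat over $R_*$. The equation $d^0e=d^1e$ holds at each minimal prime, where $D$ is
trivial, so it holds by~\eqref{eqn:generic}. Thus the spectral sequence for
$\Tot(D\wedge_BC^\bullet)$ also has the flat modules $\Lambda^sN$ as its
$\E_2$-term. Its differentials vanish at the minimal primes, and
by~\eqref{eqn:generic} and induction they all vanish. Since $D$ is dualizable,
$e$ lifts to
\[
\pi_*(D\wedge_B\widehat B)=D_*\otimes_{B_*}\widehat B_*.
\]
The map from this module to $\pi_*(D\wedge_BR)$ factors through
$D_*\otimes_{B_*}R_*$, so it has the same image as $D_*$. Hence $e$ lifts to a map
$B\lra D$.

In the same way we obtain $B\lra D^{-1}$. The product of the two maps is an element
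of $B_0$ which becomes a unit in $R_0$. The kernel of $B_0\lra R_0$ is nil, so the
product is a unit and $B\lra D$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:descent}
Let $U$ be an invertible $R$-module such that $U_\p$ is a suspension of $R_\p$ for
every minimal prime $\p\ideal R_0$. Then there is an invertible object
$M^\bullet$ of $\Tot\Mod(R^\bullet)$ with $M^0\simeq U$.
\end{prop}
\begin{proof}
Regard $U$ as an element of $\E_1^{0,0}$ in the spectral
sequence~\eqref{eqn:PicSS} for $R^\bullet$. Lemma~\ref{lem:first}, applied to
$d^0U\wedge_B(d^1U)^{-1}$, shows that $d_1U=0$. By Lemma~\ref{lem:Amitsur},
\[
\E_2^{s,s}=0\quad(s\geq1),\qquad \E_2^{r,r-1}\subseteq\Sym^rN\quad(r\geq2).
\]
The first formula shows that $\E^{r,r-1}$ receives no differential on the pages
from $\E_2$ to $\E_{r-1}$. Hence $\E_r^{r,r-1}\subseteq\Sym^rN$. The same holds
for each $R_\p$, compatibly with localization.

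The module $U_\p$ is extended from a suspension of $Q$, so it is a permanent
cycle. Thus $d_rU\in\Sym^rN$ vanishes at every minimal prime, and it is zero
by~\eqref{eqn:generic}. So $U$ lifts to $\pi_0\Tot_s\pic(R^\bullet)$ for all $s$.
Since $\E_2^{s,s}=0$ for $s\geq1$, there is only one lift to $\pi_0\Tot_s$ which
extends to $\Tot_{s+1}$. These lifts are therefore compatible, and $U$ lifts to
$\pi_0\Tot\pic(R^\bullet)$.
\end{proof}

We next use the residue field of $Q$. In the notation of
Proposition~\ref{prop:Q}, let
\[
T=\bigwedge_jQ/t_j,\qquad\kappa=T/x,
\]
where the smash product is over $Q$ and is the colimit of its finite
subproducts. Then $\kappa_*=k[u,u^{-1}]$. The quotient of an even commutative
$\SS$-algebra by a non-zero-divisor is an associative algebra over
it~\cite[\S3]{Angeltveit}, so $T$ and $\kappa$ are associative $Q$-algebras. In
particular, every $\kappa$-module is a wedge of suspensions of $\kappa$.

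The unit of $R$ extends over each $Q/t_j$, and multiplying these extensions gives
a $Q$-module map $T\lra R$. So $R/x\neq0$ is a retract of $\kappa\wedge_QR$. It
follows that $\kappa$ is a retract of a suspension of $\kappa\wedge_QR$.

Given $M^\bullet$ as in Proposition~\ref{prop:descent}, define an exact
$Q_0$-linear functor on $\Mod(Q)$ by
\[
F(X)=\Tot(X\wedge_QM^\bullet).
\]
It commutes with smashing with finite $Q$-modules.

\begin{lem}\label{lem:F}
We have $F(R)\simeq U$, and $F(\kappa)$ is a suspension of $\kappa$.
\end{lem}
\begin{proof}
Let $\lambda\colon\Mod(Q)\lra\Tot\Mod(R^\bullet)$ be extension of scalars. Its
right adjoint $\rho$ is totalization, and $F(X)=\rho(\lambda X\wedge M)$.

For $Y\in\Tot\Mod(R^\bullet)$ we have $R\wedge_QY^n\simeq Y^{n+1}$. So
$R\wedge_QY^\bullet$ is a split cosimplicial $Q$-module with totalization $Y^0$.
Taking $Y=M$ gives $F(R)\simeq U$. The splitting also shows that the counit
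$\lambda\rho Z\lra Z$ is an equivalence for $Z=\lambda R\wedge Y$: in degree zero it
is the equivalence $R\wedge_QY^0\simeq Y^1$. Likewise the unit
$X\lra\rho\lambda X$ is an equivalence if $X$ has the form $R\wedge_QX'$.

These statements pass to retracts, so
$\lambda F(\kappa)\simeq\lambda\kappa\wedge M$ and $\rho\lambda\kappa\simeq\kappa$.
If $F'$ is the functor defined by $M^{-1}$, then $F'F(\kappa)\simeq\kappa$, and
symmetrically $FF'(\kappa)\simeq\kappa$. In particular $F(\kappa)$ and
$F'(\kappa)$ are non-zero. Now $F(\kappa)$ is a $\kappa$-module. If it had two
non-zero wedge summands, each a suspension of $\kappa$, then
$F'F(\kappa)\simeq\kappa$ would be decomposable, which is impossible.
\end{proof}

Write $\widehat X$ for the $x$-adic completion of a $Q$-module $X$.

\begin{lem}\label{lem:complete}
Suppose that every $t_j$ acts on $X$ by a null map and that $X/x\simeq\kappa$. Then
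$\pi_*\widehat X\cong P[u,u^{-1}]$ as a $Q_*$-module. Any element with non-zero
image in $\kappa_0$ is a generator.
\end{lem}
\begin{proof}
If $Y$ is $x_i$-complete and $Y/x_i$ is even, then the modules $Y/x_i^n$ are even
and the maps between them are onto on homotopy. So $Y$ is even. By descending
induction, all the modules $\widehat X/(x_0,\ldots,x_{i-1})$ are even. Therefore
$x$ is a regular sequence on $\pi_0\widehat X$ with quotient $k$, and
$\pi_0\widehat X$ is $x$-adically complete.

The local ring $Q_0/(t)$ maps onto $P$, and its maximal ideal has $m+1=\dim P$
generators. Comparing associated graded rings shows that its completion is $P$.
Thus $\pi_0\widehat X$ is a $P$-module, and it is cyclic by completeness. A cyclic
$P$-module of depth $\dim P$ is free.
\end{proof}

\begin{thm}\label{thm:local}
Suppose that {\rm Assumption~\ref{assump:ci}} holds. If $U$ is an invertible
$R$-module and $U_\p$ is a suspension of $R_\p$ for every minimal prime
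$\p\ideal R_0$, then $U$ is a suspension of $R$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:F}, after suspending $U$ we
have a functor $F$ with $F(R)\simeq U$ and $F(\kappa)\simeq\kappa$.

Lift the $f_i$ to $Q_0$. As before, the map $T\lra R$ extends to $T/f\lra R$. By
Lemma~\ref{lem:complete}, $\pi_*\widehat T$ is freely generated over
$P[u,u^{-1}]$ by the unit. So $\widehat T/f\lra R$ is an isomorphism on homotopy,
and $T/f\lra R$ is an equivalence modulo $x$. Applying $F$, we find that
$F(T)/f\lra U$ is an equivalence modulo $x$. Since $U$ is $x$-complete,
\[
U\simeq\widehat{F(T)}/f.
\]
Each $t_j$ is null on $T$, hence on $F(T)$, and
$F(T)/x\simeq F(\kappa)\simeq\kappa$. Lemma~\ref{lem:complete} now gives
$U_*\cong P[u,u^{-1}]/(f)=R_*$ as $Q_*$-modules. As $Q_*\lra R_*$ is onto, this is
an isomorphism of $R_*$-modules.
\end{proof}

We can now drop Assumption~\ref{assump:ci} and prove the purity theorem.

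\begin{thm}\label{thm:purity}
Let $R$ be an even commutative $\SS$-algebra with $R_*$ Noetherian, and let
$\q\ideal R_*$ be a prime for which $(R_*)_\q$ is a complete intersection. Let $U$
be an invertible $R$-module. If $(U_*)_\p$ is free for every minimal prime
$\p\subseteq\q$, then $(U_*)_\q$ is free.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:rational} we may suppose that the residue characteristic is
positive. Choose $R'$ as in Lemma~\ref{lem:reduction}. The ring $R'_0$ is flat over
$(R_*)_\q$ and its closed fibre is a field, so it is a complete intersection. By
going down, each minimal prime $\p'$ of $R'_0$ lies over a minimal prime contained
in $\q$. Hence $(R'\wedge_RU)_{\p'}$ has free homotopy and is a suspension of
$R'_{\p'}$. Apply Theorem~\ref{thm:local} and Lemma~\ref{lem:reduction}.
\end{proof}

\section{Examples}\label{sec:Examples}

In terms of Picard groups, our results combine as follows.

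\begin{thm}\label{thm:Pic}
Let $R$ be an even commutative $\SS$-algebra with $R_*$ Noetherian. Suppose that
each maximal ideal $\m\ideal R_*$ satisfies one of these conditions.
\begin{enumerate}
\item[(a)] The field $R_*/\m$ has characteristic~$0$.
\item[(b)] The ring $(R_*)_\m$ is a complete intersection, and for each minimal
prime $\p\subseteq\m$ the ring $(R_*)_\p$ is a field or contains $\Q$.
\end{enumerate}
Then $\Phi\colon\Pic(R_*)\lra\Pic(R)$ is an isomorphism. In particular, this holds
if $R_*$ is a $\Q$-algebra, or if $R_*$ is locally a complete intersection and is
reduced or $\Z$-torsion-free.
\end{thm}
\begin{proof}
Let $U$ be invertible. In case (a), $(U_*)_\m$ is free by
Corollary~\ref{cor:rational}. In case (b), $(U_*)_\p$ is free for each minimal
$\p\subseteq\m$, either trivially or by the same corollary, so
Theorem~\ref{thm:purity} applies. Hence $U_*$ is projective.
\end{proof}

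For instance, $\Pic(R_*)\cong\Pic(R)$ for the following algebras $R$. Here $E_n$ is
a Lubin--Tate spectrum at a prime $p$.
\begin{itemize}
\item The group ring $A[G]$, where $G$ is a finitely generated abelian group and
$A$ is even with regular, Noetherian, torsion-free coefficients. This includes
$KU[G]$ and $E_n[G]$. The periodic group rings treated in~\cite{BR} require the
order of $G$ to be invertible.
\item The cochain algebra $F(BG_+,E_n)$, where $G$ is a finite abelian group. Its
$\pi_0$ is a tensor product of the finite free $\pi_0E_n$-algebras
$\pi_0E_n[[x]]/([p^r](x))$.
\end{itemize}
If $G$ is a finite abelian $p$-group, the degree zero coefficient rings of
$E_n[G]$ and $F(BG_+,E_n)$ are local. So both Picard groups are $\Z/2$. These are
the Picard groups of the ordinary module categories, with no $K(n)$-localization.

It remains to show that some restriction on the singularities is needed. Let
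$S=\F_2[s_1,\ldots,s_m]$, placed in homological degree $0$, and write
$S=S^{\mathrm{ev}}\oplus S^{\mathrm{odd}}$ according to the parity of the
polynomial degree.

\begin{thm}\label{thm:counter}
For every non-zero cubic form $g\in S$ there are an even commutative
$H\F_2$-algebra $R$ and an even $R$-module $U$ with
\[
R_*=(S^{\mathrm{ev}}/gS^{\mathrm{odd}})[u,u^{-1}],\qquad
U_*=(S^{\mathrm{odd}}/gS^{\mathrm{ev}})[u,u^{-1}],\qquad
U\wedge_RU\simeq R.
\]
The class of $U$ is not in the image of $\Phi$.
\end{thm}
\begin{proof}
Consider $S[z,z^{-1}]$ with $|z|=1$ and $dz=g$. In characteristic $2$ this is a
commutative differential graded algebra, and its homology is $(S/g)[u,u^{-1}]$ with
$u=z^2$. Give $z$ and the $s_i$ weight $1\in\Z/2$. The differential preserves
weights. Let $R$ be the subalgebra of weight $0$, regarded as a commutative
$H\F_2$-algebra, and let $U$ be the submodule of weight $1$. Their homotopy is as
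stated. We must show that the cofibre $Y$ of the multiplication
$U\wedge_RU\lra R$ is zero.

After inverting $s_i^2$, the module $U$ is free on the cycle $s_i$ and the
multiplication is an equivalence. So every $s_i^2$ acts locally nilpotently on
$Y_*$. Write $g=\sum q_is_i$ with quadratic forms $q_i$. Then every $q_i\in R_0$
acts locally nilpotently on $Y_*$, and it is enough to prove that $Y/q=0$.

Adjoin variables $w_1,\ldots,w_m$ of degree and weight zero, and repeat the
construction with $dz=\sum w_is_i$. This gives $R'$, $U'$ and $Y'$. The complexes
$R'$ and $U'$ are degreewise free over $\F_2[w]$, and also over the polynomial ring
on the cycles $w_i-q_i$. So in both cases derived reduction modulo the variables
is ordinary reduction.

Modulo $w$ the differential vanishes, and $U'$ becomes free on $z$, whose square
is a unit. Hence $Y'/w=0$. Modulo $w-q$ we recover $R$ and $U$, so
$Y'/(w-q)\simeq Y$. On this module $w_i$ acts as $q_i$, and therefore
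\[
Y/q\simeq Y'/(w-q,w)=0.
\]

Finally, at the maximal ideal generated by the $s_is_j$ the module $U_0$ needs $m$
generators, so it is not invertible if $m\geq2$. If $m=1$, then $U_0$ has length
$1$ and $R_0$ has length $2$.
\end{proof}

\begin{ex}
For $g=s_1^3$ we obtain $R_0=\F_2[x]/(x^2)$. So the condition on minimal primes in
Theorem~\ref{thm:Pic}(b) cannot be omitted. This example is analogous to the sign
representation of $C_4$ in the integral stable module category; see~\cite{Krause}
for these categories.
\end{ex}

\begin{ex}
For $g=s_1s_2(s_1+s_2)$ we obtain the reduced ring
$R_0=\F_2[a,b,c]/(ab,bc,ca)$. For $g=s_1^3+s_2^3+s_3^3$, the ring $R_0$ is the
homogeneous coordinate ring of an elliptic curve embedded in degree $6$. This is a
normal Gorenstein domain with an isolated singularity. In both cases $U_*$ is free
away from the vertex, but not at the vertex. Thus Theorems~\ref{thm:purity}
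and~\ref{thm:Pic} become false if complete intersections are replaced by normal
Gorenstein domains.
\end{ex}

\end{document}
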